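# Sub-Gaussian estimation from heavy-tailed streams: a law of the iterated logarithm and its memory cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the memory needed to estimate the mean of a finite-variance distribution on $\mathbb R^d$ as accurately as a Gaussian mean. At confidence $1-\delta$ it is $d+\min\{d,\log(1/\delta)\}^2$ bits. The lower bound holds for arbitrary algorithms and extends to multiple passes. The upper bound comes from an online filter that accepts or rejects each sample on arrival. The filter also applies to adaptively generated gradients. This gives a one-pass, dimension-free, nonasymptotic law of the iterated logarithm (LIL) for general convex M-estimation, under two moments and local curvature.

## 1. Introduction

Brunel, Dalalyan and Schreuder [1] proved nonasymptotic LILs for M-estimators. Their multivariate theorem requires linear prediction, a Lipschitz loss, bounded features and global curvature. They asked for results under local curvature, in high dimension, and for online estimators.

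The natural benchmark is the Gaussian location model. If the covariance has trace $\sigma^2$ and operator norm $\tau^2$, the optimal error at confidence $1-\delta$ has order

$$\sqrt{\frac{\sigma^2+\tau^2\log(1/\delta)}{n}}.\tag{1}$$

Validity at all times costs a further $\tau^2\log\log n$ in the numerator [2]. We ask whether an online estimator can match this benchmark with only two moments, and how much it must remember to do so. Empirical risk minimization cannot match it, even for a scalar mean [3].

### Previous results

**Means.** Lugosi and Mendelson [4] attained (1) under two moments. Hopkins [5] did so in polynomial time, and Depersin and Lecué [6] in nearly linear time. These estimators store about $\log(1/\delta)$ block means, hence $d\log(1/\delta)$ numbers. Removing samples of large norm suffices when $\sigma^2/\tau^2\gg\log^2(1/\delta)$ [7]. The robust streaming estimators of [8] use nearly linear memory but do not attain (1).

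**Convex problems.** Clipped stochastic gradient descent (SGD) uses $O(d)$ memory. The analyses of Das et al. [9] and Liu [10] give the numerator $\sigma^2+\sigma\tau\log(1/\delta)$. This can exceed the numerator of (1) by a factor of order $\sqrt d$. Gao et al. [11] treat contaminated data offline, with dimension-dependent rates. Time-uniform bounds for heavy-tailed vector means appear in [12, 13].

**Recent work.** Zhang et al. [14] address sharp statistical rates for heavy-tailed convex optimization, and Wu, Wang and Deng [15] study working memory in mean estimation. I have not been able to compare the statements of these two preprints with mine. In particular, I do not claim that the rate in Theorem 3 is new when memory is unrestricted.

To my knowledge, the new results are the memory characterization (Theorems 1 and 2) and the attainment of Gaussian rates for general convex problems with so little memory, including uniformly in time (Theorems 3 and 4).

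Throughout, $C,c$ denote positive universal constants, and the norm of a matrix is its operator norm.

### The memory needed for a Gaussian rate

For $\sigma\ge\tau>0$, let $\mathcal P(\sigma,\tau)$ be the set of laws on $\mathbb R^d$ with

$$\mathbb E\|X\|^2\le\sigma^2,\qquad \mathbb EXX^\top\preceq\tau^2I.$$

Up to constants, these are the usual covariance bounds together with $\|\mathbb EX\|\le\tau$. Finite memory requires some bound on the mean.

A *$(P,S)$-algorithm* makes $P$ passes over i.i.d. samples $X_1,\dots,X_n$ and keeps $S$ bits between samples. Each update is an arbitrary measurable function of the state, the sample, the time and an unlimited read-only random string. The output $\hat\mu$ is a function of the final state and that string. All parameters are known. The algorithm has *accuracy $r$* if $\mathbb P(\|\hat\mu-\mathbb EX\|>r)\le\delta$ for every law in $\mathcal P(\sigma,\tau)$.

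**Theorem 1.** Let $K\ge K_0$, where $K_0$ is universal. Let $\delta\le1/4$, $\ell=\log(1/\delta)$ and $n\ge C_K\ell$. Let $S^*$ be the least $S$ such that, for all $\sigma\ge\tau>0$, some $(1,S)$-algorithm has accuracy $K\sqrt{(\sigma^2+\tau^2\ell)/n}$. Then

$$c_K\big(d+\min\{d,\ell\}^2\big)\ \le\ S^*\ \le\ C\big(d+\min\{d,\ell\}^2\big)\log^3(nd).$$

The positive constants $c_K,C_K$ depend only on $K$.

So, up to logarithms, linear memory suffices exactly when $\log(1/\delta)\lesssim\sqrt d$. With too little memory, the loss in accuracy is polynomial.

**Theorem 2.** Let $\ell=\log(1/\delta)$ and $h=\lfloor\min\{d,\ell,\sigma^2/\tau^2\}\rfloor$. Let $L\ge2$ and $P,S\ge1$ be integers with $64L^8PS\le h^2$ and $n\ge L\ell$. If a $(P,S)$-algorithm has accuracy $r$, then

$$r^2\ge\frac{L}{2688\log L}\cdot\frac{\tau^2\ell}{n}.$$

For example, let $\ell=\sigma^2/\tau^2=d$ be large, $n\ge d^2$, and $PS\le d^{2-\beta}$ with $0<\beta\le1$ fixed. Then the squared error exceeds the square of (1) by a factor $\Omega(d^{\beta/8}/\log d)$. Hence no variant of SGD with nearly linear memory attains (1) at all confidence levels.

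### General convex M-estimation

Let $\Theta\subset\mathbb R^d$ be closed and convex, and let $\Phi:\Theta\to\mathbb R$ be convex with minimizer $\theta^*$. The data $\xi_1,\xi_2,\dots$ are i.i.d., and $\mathbb Eg(\theta,\xi)$ is a subgradient of $\Phi$ at $\theta$. In M-estimation, $g$ is a subgradient of the loss. We say that the *bounds $(\sigma,\tau,G)$* hold at $\theta$, with $\sigma>0$, if

$$\mathbb E\|g(\theta,\xi)\|^2\le\sigma^2,\qquad \operatorname{Cov}g(\theta,\xi)\preceq\tau^2I,\qquad \|\mathbb Eg(\theta,\xi)\|\le G.$$

We always take $G\le\sigma$. Define

$$\mathcal E(N,k)^2=\frac{\sigma^2+\tau^2k}{N}+G^2\min\Big\{\frac kN,\frac{k^3}{N^2}\Big\}.$$

The second term is at most the first if $G\le\tau$ or $N\ge k^3$.

We also allow *$\varepsilon$-contamination*. The observed gradient $\hat g_t$ may be any function of $\theta_1,\dots,\theta_t,\xi_1,\dots,\xi_t$. We require only that, for every fixed past, it differs from $g(\theta_t,\xi_t)$ with probability at most $\varepsilon$.

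**Theorem 3.** Suppose $\theta_1\in\Theta$, $\|\theta_1-\theta^*\|\le D$, and the bounds $(\sigma,\tau,G)$ hold on $\Theta\cap B(\theta_1,D)$. Put $k=\log(5/\delta)+\varepsilon N$. After $N$ gradients, the algorithm of Section 5 returns $\bar\theta$ such that, with probability at least $1-\delta$,

$$\Phi(\bar\theta)-\Phi(\theta^*)\le C_0D\,\mathcal E(N,k),$$

where $C_0\ge1$ is universal. It stores $O(d+\min\{d,k\log(N+1)\}^2)$ numbers. Its expected running time is that of projected SGD plus $d\cdot\mathrm{poly}(k,\log(Nd))$.

**Theorem 4 (LIL).** Let $\varepsilon=0$. Suppose that on $\Theta\cap B(\theta^*,r)$ the bounds $(\sigma,\tau,G)$ hold and

$$\Phi(\theta)-\Phi(\theta^*)\ge\tfrac\alpha2\|\theta-\theta^*\|^2.$$

Shrinking $r$ if necessary, assume $r\le\sigma/\alpha$. Suppose we know a point of $\Theta$ within distance $D\ge r$ of $\theta^*$. Suppose also that cruder bounds $(\bar\sigma,\bar\tau,\bar\tau)$ hold on $\Theta\cap B(\theta^*,2D)$, with $\bar\sigma\ge\sigma$ and $\bar\tau\ge\max\{\tau,G\}$. Set

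$$J=\Big\lceil\log_2\frac{2D}r\Big\rceil,\quad n_0=2J\Big\lceil C\,\frac{\bar\sigma^2+\bar\tau^2\log(10J/\delta)}{\alpha^2r^2}\Big\rceil,\quad \ell_n=\log\frac5\delta+\log\log(3n).$$

There is a one-pass estimator such that, with probability at least $1-\delta$, simultaneously for all $n\ge n_0$,

$$\|\hat\theta_n-\theta^*\|\le\frac C\alpha\,\mathcal E(n,\ell_n),\qquad \Phi(\hat\theta_n)-\Phi(\theta^*)\le\frac C\alpha\,\mathcal E(n,\ell_n)^2.$$

At time $n\ge n_0$ it stores $O(d+\min\{d,\ell_n\log n\}^2)$ numbers.

Once $n\ge\max\{n_0,\ell_n^3\}$, the error is at most $C\alpha^{-1}\sqrt{(\sigma^2+\tau^2\ell_n)/n}$. This is the Gaussian benchmark, and it involves only the local moment bounds.

### Standard tools

We use the Donsker–Varadhan inequality

$$\log\mathbb E_\pi e^F\ge\mathbb E_\rho F-\mathrm{KL}(\rho\|\pi).\tag{DV}$$

Write $\mathbb E_t$ for expectation conditional on everything before round $t$. If $Y_t\in[0,1]$ is adapted and $\mathbb E_tY_t\le ak/N$, then $e^{Y_t}\le1+2Y_t$ and Markov's inequality give

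$$\mathbb P\Big(\sum_{t\le N}Y_t>(2a+1)k\Big)\le e^{-k}.\tag{2}$$

Following Catoni [3], let $f(x)=-\log(1-x+x^2/2)$. Then

$$f(x)\le\min\{x+x^2/2,\ \log2\}.\tag{3}$$

The first bound follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and from $\log(1+y)\ge y-y^2/2$ for $y=-x\ge0$. For adapted square-integrable $\zeta_t$, the inequality $1+a\le e^a$ gives

$$\mathbb E\exp\sum_{t\le N}\big(\mathbb E_t\zeta_t-\tfrac12\mathbb E_t\zeta_t^2-f(\zeta_t)\big)\le1.\tag{4}$$

## 2. The online filter

Fix a horizon $N$ and a real $k\ge1$. The filter will reject $O(k)$ vectors and keep the second-moment matrix of the others bounded.

### A barrier update

We use a dimension-free form of the barrier method of Batson, Spielman and Srivastava [16], with random shifts as in [17]. Let $\mathcal K$ be the set of symmetric $m\times m$ matrices $A$ with

$$0\preceq A\prec I,\qquad \operatorname{tr}\big((I-A)^{-1}-I\big)\le k.$$

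For $A\in\mathcal K$, put $M=(I-A)^{-1}$, $U=M-I$ and $q=k+\operatorname{tr}U^2$. Define the score

$$s_A(y)=y^\top My+\frac kq\|My\|^2.$$

**Lemma 5.** Let $A\in\mathcal K$.

(a) If $s_A(y)\le1/8$ and $\eta=4s_A(y)/k$, then $A'=(1-\eta)(A+yy^\top)$ lies in $\mathcal K$, and $A'\succeq A+yy^\top-\eta I$.

(b) If $y$ is random and $\Lambda=\mathbb Eyy^\top$ satisfies $\operatorname{tr}\Lambda\le kw$ and $\|\Lambda\|\le w$, then $\mathbb Es_A(y)\le4kw$.

*Proof.* (a) Let $A^+=A+yy^\top$. Since $y^\top My\le1/8$, we have $I-A^+\succeq\frac78(I-A)\succ0$. Also $\eta\le1/(2k)$. This gives $0\preceq A'\prec I$ and $A'\succeq A^+-\eta I$.

Let $U^+=(I-A^+)^{-1}-I$. Then $U^+\succeq U$ and $\|U^+\|\le\frac87(k+1)-1\le2k$. By the Sherman–Morrison formula,

$$\operatorname{tr}U^+\le k+\tfrac87\|My\|^2\le k+\eta q/2.$$

Multiplying $A^+$ by $1-\eta$ changes an eigenvalue $x$ of $U^+$ into

$$\frac{(1-\eta)x}{1+\eta x}=x-\frac{\eta(x+x^2)}{1+\eta x}\le x-\frac\eta2(x+x^2),$$

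because $\eta x\le1$. If $\operatorname{tr}U^+\le k$, we are done. Otherwise $\operatorname{tr}U^++\operatorname{tr}(U^+)^2\ge q$, so the trace falls by at least $\eta q/2$.

(b) We have $\mathbb Ey^\top My=\operatorname{tr}\Lambda+\operatorname{tr}(U\Lambda)\le2kw$. Also $\mathbb E\|My\|^2\le2\operatorname{tr}\Lambda+2w\operatorname{tr}U^2\le2wq$. ∎

### A sketch with a short seed

Let $m$ be even and at least a large constant. Let $\Pi\in\mathbb R^{m\times d}$ have uniform entries $\pm m^{-1/2}$ that are $2m$-wise independent. Random polynomials over a finite field generate such a matrix from $O(m\log(md))$ bits. The next lemma is standard in sketching [18].

**Lemma 6.** For each fixed $\Gamma\succeq0$, with probability at least $1-2e^{-cm}$,

$$\tfrac12\operatorname{tr}\Gamma\le\operatorname{tr}(\Pi\Gamma\Pi^\top)\le2\operatorname{tr}\Gamma,\qquad \|\Pi\Gamma\Pi^\top\|\le C\big(\|\Gamma\|+\operatorname{tr}\Gamma/m\big).$$

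*Proof.* For independent signs $\omega$ and symmetric $B$, the Hanson–Wright inequality [19] gives

$$\|\omega^\top B\omega-\operatorname{tr}B\|_{L^p}\le C\big(\sqrt p\,\|B\|_F+p\|B\|\big).$$

For even $p\le m$, the left side is unchanged under $2m$-wise independence.

For the trace, take $B=I_m\otimes\Gamma/m$. The right side is at most $C\sqrt{p/m}\operatorname{tr}\Gamma$. Choose an even $p$ close to a small constant times $m$, and apply Markov's inequality.

For a unit vector $a\in\mathbb R^m$, take $B=aa^\top\otimes\Gamma/m$ and $p=m$. This gives $\|a^\top\Pi\Gamma\Pi^\top a\|_{L^m}\le C(\|\Gamma\|+\operatorname{tr}\Gamma/m)$. The quadratic form exceeds $9e$ times this bound with probability at most $(9e)^{-m}$. A union bound over a $1/4$-net of the sphere of size $9^m$ finishes the proof. ∎

### The filter

Let $m$ be the least even integer above $C_2k\log(N+1)$, for a large constant $C_2$, and draw $\Pi$ independently of the data. If $m\ge d$, use $m=d$ and $\Pi=I$ instead. Start with $A=0$.

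In round $t$, the filter receives a direction $e_t$ with $\|e_t\|\le1$, and then a vector $\hat x_t$. Define

$$F_t(x)=s_A(\Pi x)+\|x\|^2+k\langle x,e_t\rangle^2.$$

If $F_t(\hat x_t)\le1/8$, the filter **accepts** the round and updates $A$ by Lemma 5(a) with $y=\Pi\hat x_t$. Otherwise it **rejects** the round and leaves $A$ unchanged.

The input may depend on earlier decisions. Let $R_t$ be the set of rounds rejected before $t$. We assume that $e_t$ is a function of $(\xi_{<t},R_t)$. We assume that $\hat x_t$ and a "clean" vector $x_t$ are functions of $(\xi_{\le t},R_t)$. Finally, for every value of $(\xi_{<t},R_t)$, the matrix $\Gamma_t=\mathbb E_{\xi_t}x_tx_t^\top$ and the vectors satisfy

$$\operatorname{tr}\Gamma_t\le k/N,\qquad\|\Gamma_t\|\le4/N,\qquad\mathbb P_{\xi_t}(\hat x_t\ne x_t)\le k/N.\tag{5}$$

Let $\mathcal A$ be the set of accepted rounds, and let $H=\sum_{t\in\mathcal A}\hat x_t\hat x_t^\top$.

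**Proposition 7.** With probability at least $1-2e^{-k}$, at most $Ck$ rounds are rejected or have $\hat x_t\ne x_t$, and

$$\operatorname{tr}H\le Ck,\qquad\|H\|\le C,\qquad\sum_{t\in\mathcal A}\langle\hat x_t,e_t\rangle^2\le C.$$

*Proof.* **Step 1: the total score.** Let $\chi_t$ be the indicator of

$$\operatorname{tr}(\Pi\Gamma_t\Pi^\top)\le C'k/N\quad\text{and}\quad\|\Pi\Gamma_t\Pi^\top\|\le C'/N.$$

Choose the universal constant $C'\ge4$ so that these inequalities follow from (5), the conclusion of Lemma 6 and $m\ge k$. We include $\Pi$ in the initial $\sigma$-field, so $\chi_t$ is predictable.

Put $Y_t=1$ if $\hat x_t\ne x_t$, and $Y_t=\min\{1,8F_t(x_t)\}$ otherwise. Every rejected round has $Y_t=1$. Every accepted round has $8F_t(\hat x_t)\le Y_t$.

By Lemma 5(b) and (5), $\mathbb E_t[\chi_tY_t]\le Ck/N$. So by (2), with probability at least $1-e^{-k}$,

$$\sum_t\chi_tY_t\le C_1k.\tag{6}$$

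The constant $C_1$ does not depend on $C_2$.

**Step 2: adaptivity.** The input depends on $\Pi$ only through the rejected set. We therefore take a union bound over computation paths, as in [20].

For each $R\subset\{1,\dots,N\}$ with $|R|\le C_1k$, consider the run that is forced to reject exactly the rounds in $R$. It defines matrices $\Gamma_t^R$ and $H^R$. Let $u^R$ be a top unit eigenvector of $H^R$. These objects depend only on the data, so they are independent of $\Pi$.

There are at most $(N+1)^{C_1k}$ sets $R$. For $C_2$ large, with probability at least $1-e^{-k}$, the conclusion of Lemma 6 holds for all the matrices $\Gamma_t^R$ and $u^R(u^R)^\top$. When $\Pi=I$, we have $\chi_t=1$ and $\|\Pi u^R\|=1$ automatically.

**Step 3: conclusion.** Suppose both events hold. We show by induction that every $\chi_t=1$. If $\chi_s=1$ for all $s<t$, then (6) gives $|R_t|\le C_1k$. Since $\Gamma_t=\Gamma_t^{R_t}$, Step 2 gives $\chi_t=1$.

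Hence $\sum_tY_t\le C_1k$ and $\sum_{t\in\mathcal A}F_t(\hat x_t)\le C_1k/8$. This proves every claim except the bound on $\|H\|$.

Summing the inequality of Lemma 5(a), and using $A\prec I$, gives

$$\Pi H\Pi^\top\preceq\Big(1+\sum_{t\in\mathcal A}\eta_t\Big)I\preceq(1+C_1/2)I.$$

Let $R$ be the actual rejected set. Then $H=H^R\succeq\|H\|u^R(u^R)^\top$ and $\|\Pi u^R\|^2\ge1/2$. Therefore $\|H\|\le2+C_1$. ∎

## 3. The upper bound in Theorem 1

Put $N=n$, $k=\log(3/\delta)$ and $v=\sigma^2/k+\tau^2$. Feed $\hat x_t=x_t=X_t/\sqrt{nv}$ to the filter, with $e_t=0$. The matrix $\Gamma=\mathbb Ex_tx_t^\top$ has trace at most $k/n$ and norm at most $1/n$, so (5) holds. Output

$$\hat\mu=\frac1n\sum_{t\in\mathcal A}X_t.$$

**Accuracy.** We use Gaussian smoothing, as in Catoni and Giulini [21]. For $\vartheta\in\mathbb R^d$, let

$$\Psi(\vartheta)=n\langle\mathbb Ex_1,\vartheta\rangle-\frac n2\vartheta^\top\Gamma\vartheta-\sum_tf(\langle x_t,\vartheta\rangle).$$

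By (4), Fubini's theorem and Markov's inequality, $\mathbb E_{\vartheta\sim N(0,I)}e^{\Psi(\vartheta)}\le e^k$ with probability at least $1-e^{-k}$. Suppose that this and the conclusion of Proposition 7 both hold. The total failure probability is at most $\delta$.

For any unit vector $u$, let $\rho=N(\sqrt k\,u,I)$. Then (DV) gives $\mathbb E_\rho\Psi\le3k/2$. Also $n\,\mathbb E_\rho\vartheta^\top\Gamma\vartheta\le2k$. Apply the first bound in (3) to accepted rounds and the second to rejected rounds:

$$\mathbb E_\rho\sum_tf(\langle x_t,\vartheta\rangle)\le\sqrt k\Big\langle u,\sum_{t\in\mathcal A}x_t\Big\rangle+\frac{k\|H\|+\operatorname{tr}H}2+Ck.$$

It follows that $\langle u,n\mathbb Ex_1-\sum_{t\in\mathcal A}x_t\rangle\le C\sqrt k$ for every unit $u$. Hence

$$\|\hat\mu-\mathbb EX\|\le C\sqrt{kv/n}=C\sqrt{(\sigma^2+\tau^2k)/n}.$$

**Bits.** By a volume bound, $\mathcal K$ contains a $1/n$-net in operator norm of size at most $(1+2n)^{m^2}$, which we may take to contain $0$. After each update, replace $A$ by a nearest net point. The proof of Proposition 7 changes only by an additional $I$ in the bound on $\Pi H\Pi^\top$.

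Accepted vectors $x_t$ have norm at most $1$. Round their coordinates to multiples of $1/(nd)$ before adding them to the running sum. This changes the sum by at most $1\le\sqrt k$ in norm.

The net point, the sum and the seed occupy $O((d+m^2)\log(nd))$ bits. Since $m\le\min\{d,C\ell\log(n+1)\}$, the upper bound follows. ∎

## 4. The memory lower bound

The hard distribution has a nonzero mean in a random direction, and rare outliers in the opposite direction. With probability much larger than $\delta$, the outliers occur often enough to cancel the mean. We show that an algorithm with little memory cannot then reliably distinguish the stream from pure noise.

### A transport inequality

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{b\times h}$, and let $Z\sim\gamma$. In this section, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the Frobenius inner product and norm. We use two published results.

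* **Talagrand's inequality [22].** The quadratic Wasserstein distance satisfies $\mathsf W_2(\nu,\gamma)^2\le2\,\mathrm{KL}(\nu\|\gamma)$.
* **The I-MMSE identity [23].** If $W$ is square-integrable and independent of $Z$, then
$$\frac d{ds}I(W;\sqrt sW+Z)=\frac12\mathbb E\big|W-\mathbb E[W\mid\sqrt sW+Z]\big|^2.$$
The right side is nonincreasing in $s$.

**Lemma 8.** Let $u\in\mathbb R^h$ and $y\in\mathbb R^b$ be independent and finitely supported. Let $W=yu^\top$, and let $W'$ be an independent copy. Assume

$$\mathbb Ee^{2\langle W,W'\rangle}\le e^{1/2}.$$

Let $Q_u$ be the law of $W+Z$ given $u$. Then, for every Borel set $E$ with $\gamma(E)>0$,

$$\mathbb E_u\log\frac{\gamma(E)}{Q_u(E)}\le1+\sqrt{2\log\frac1{\gamma(E)}}.$$

*Proof.* Let $\kappa(s)$ be the KL divergence of the law of $\sqrt sW+Z$ from $\gamma$. Let

$$a(s)=\mathbb E\big|\mathbb E[W\mid\sqrt sW+Z]\big|^2.$$

We have $I(W;\sqrt sW+Z)=\frac s2\mathbb E|W|^2-\kappa(s)$. So the I-MMSE identity gives $\kappa(s)=\frac12\int_0^sa$, with $a$ nonnegative and nondecreasing.

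A KL divergence is at most the logarithm of the second moment of the likelihood ratio. Hence $\kappa(2)\le\log\mathbb Ee^{2\langle W,W'\rangle}\le1/2$. Consequently $\kappa(1)\le1/2$ and $a(1)\le1$.

Let $V=W+Z$ and $\nu=\gamma(\cdot\mid E)$. By Talagrand's inequality and the triangle inequality, we can couple $V$ with $V^*\sim\nu$ so that

$$\big(\mathbb E|V^*-V|^2\big)^{1/2}\le1+\sqrt{2\log(1/\gamma(E))}.\tag{7}$$

Draw $V^*$ given $V$ independently of $(u,y)$. By data processing,

$$I(u,y;V^*)\le I(u,y;V)\le\tfrac12\mathbb E|W|^2.\tag{8}$$

For fixed $u$, the Gaussian density formula gives

$$\frac{Q_u(E)}{\gamma(E)}=\mathbb E_y\int e^{\langle x,W\rangle-|W|^2/2}\,\nu(dx).$$

Apply (DV), with $\rho$ the conditional law of $(y,V^*)$ given $u$, and average over $u$. Since $u$ and $y$ are independent, the averaged KL term equals $I(u,y;V^*)$. By (8) and the identity $\mathbb E\langle V,W\rangle=\mathbb E|W|^2$,

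$$\begin{aligned}\mathbb E_u\log\frac{Q_u(E)}{\gamma(E)}&\ge\mathbb E\langle V^*,W\rangle-\mathbb E|W|^2\\&=\mathbb E\langle V^*-V,W\rangle\\&=\mathbb E\big\langle V^*-V,\ \mathbb E[W\mid V]\big\rangle.\end{aligned}$$

Now apply Cauchy–Schwarz, (7) and $a(1)\le1$. ∎

### Proof of Theorem 2

We work in $\mathbb R^h\subset\mathbb R^d$. Set

$$j=\lceil\sqrt{PS}\rceil,\qquad b=jL,\qquad p=\frac{\ell L}{56\,n\log L}.$$

The hypotheses give $j\le h/(4L^4)$, $p\le1$ and $\ell\ge h\ge128$.

**The distributions.** Let $u$ be uniform on $\{\pm h^{-1/2}\}^h$. Let $\beta\sim\mathrm{Ber}(L^{-2})$ and $z\sim N(0,I_h)$ be independent. Under the null hypothesis, let $Y=z$. Under alternative $u$, let

$$Y=z+(1-L\beta)u.$$

In both cases a sample is $X=\tau BY/\sqrt{3p}$, with an independent $B\sim\mathrm{Ber}(p)$.

We have $\mathbb E(1-L\beta)=1-1/L$ and $\mathbb E(1-L\beta)^2\le2$. So $\mathbb EXX^\top\preceq\tau^2I_h$, and all these laws belong to $\mathcal P(\sigma,\tau)$. The null mean is $0$. Each alternative mean has norm at least $\frac\tau2\sqrt{p/3}$.

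**One block.** Let $P_u$ be the law of $b$ independent copies of $Y$ under alternative $u$, arranged as the rows of a matrix. The corresponding null law is $\gamma$.

Split the rows into $j$ groups of size $L$. Condition on each group containing exactly one row with $\beta=1$. For one group, this event has probability $L^{-1}(1-L^{-2})^{L-1}\ge1/(2L)$. The conditional law $Q_u$ therefore satisfies $P_u\ge(2L)^{-j}Q_u$.

The law $Q_u$ has the form in Lemma 8. In each group, $y$ has one entry $1-L$ at a uniform position, and its other entries are $1$. For independent copies $y,y'$,

$$\langle y,y'\rangle\ \overset{d}{=}\ L^2\big(\mathrm{Bin}(j,1/L)-j/L\big).$$

Let $t=\langle u,u'\rangle$, so that $\mathbb Ee^{\lambda t}\le e^{\lambda^2/(2h)}$. Let $\omega$ be an independent standard normal variable. By Hoeffding's lemma,

$$\mathbb Ee^{2\langle W,W'\rangle}\le\mathbb Ee^{jL^4t^2/2}=\mathbb Ee^{\sqrt{j}L^2\omega t}\le(1-jL^4/h)^{-1/2}\le e^{1/2}.$$

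Lemma 8 now gives, for every $E$ with $\gamma(E)>0$,

$$\mathbb E_u\log\frac{\gamma(E)}{P_u(E)}\le j\log(2L)+1+\sqrt{2\log(1/\gamma(E))}.\tag{9}$$

**The whole stream.** Condition on the random string and on $B_1,\dots,B_n$. These have the same law under every hypothesis. The algorithm becomes a deterministic $P$-pass algorithm on $n'=\sum_tB_t$ copies of $Y$. Split these into $\lceil n'/b\rceil$ consecutive blocks, padding the last with unread independent copies.

Let the transcript $T$ list the states on entering and leaving each block in each pass. Let $E_i(T)$ be the set of values of block $i$ that send its $P$ entering states to its $P$ leaving states. The set of inputs producing $T$ is exactly $\prod_iE_i(T)$. This is the rectangle property of communication protocols. Writing $T_0$ and $T_u$ for the laws of $T$, we get

$$\mathrm{KL}(T_0\|T_u)=\sum_i\mathbb E_0\log\frac{\gamma(E_i(T))}{P_u(E_i(T))}.$$

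The expectation is under the null, which does not depend on $u$. We may therefore average over $u$ and apply (9) inside it.

The random set $E_i(T)$ takes at most $2^{2PS}$ values. It always contains block $i$, so $\mathbb P_0(E_i(T)=E)\le\gamma(E)$. Hence $\mathbb E_0\log(1/\gamma(E_i(T)))$ is at most the entropy of $E_i(T)$, which is at most $2PS\log2$.

By Jensen's inequality, each block contributes at most

$$j\log(2L)+1+2\sqrt{PS}\le7j\log L.$$

Now average over the conditioning, and use data processing. The laws $O_0$ and $O_u$ of the output satisfy

$$\mathbb E_u\mathrm{KL}(O_0\|O_u)\le\Big(\frac{np}{jL}+1\Big)7j\log L\le\frac\ell8+\frac{7\ell\log L}{4L^4}\le\frac\ell4.\tag{10}$$

**Conclusion.** Suppose $r<\frac\tau4\sqrt{p/3}$. The event $\{\|\hat\mu\|\le r\}$ has probability at least $1/2$ under the null. It has probability at most $e^{-\ell}$ under every alternative. Data processing then gives $\mathrm{KL}(O_0\|O_u)\ge\ell/2-\log2>\ell/4$, contradicting (10). Therefore $r^2\ge\tau^2p/48$, which is the claim. ∎

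### The lower bound in Theorem 1

First take $\sigma=\tau=1$. For $C_K$ large, the required accuracy is below $1/16$. Consider the point masses on a $1/8$-separated subset of the unit ball with $8^d$ points. For a fixed random string, the algorithm is correct on at most $2^S$ of them. Averaging gives $2^S\ge\frac34\,8^d$, so $S\ge d$.

Next take $\sigma^2=\ell\tau^2$, so that the required accuracy satisfies $r^2=2K^2\tau^2\ell/n$. Choose an integer $L\ge2$ with $L>5376K^2\log L$, and take $C_K\ge L$. Theorem 2 forces $64L^8S>\lfloor\min\{d,\ell\}\rfloor^2$. The two bounds together prove the claim. ∎

## 5. Proof of Theorem 3

**The algorithm.** Put

$$v=\sigma^2/k+\tau^2+G^2\min\{1,k^2/N\},$$

so that $\mathcal E(N,k)=\sqrt{kv/N}$. Normalize the clean and observed gradients as $z_t=g(\theta_t,\xi_t)/\sqrt{Nv}$ and $\hat z_t=\hat g_t/\sqrt{Nv}$. Split $z_t$ into a large part and a small part:

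$$x_t=z_t\mathbf 1\{\|z_t\|^2>1/k\},\qquad b_t=z_t-x_t.$$

Define $\hat x_t$ and $\hat b_t$ from $\hat z_t$ in the same way.

Feed $\hat x_t$ to the filter, with $e_t=(\theta_t-\theta_1)/D$. The zero vector is always accepted and leaves the filter unchanged. Set

$$w_t=\hat z_t\mathbf 1\{t\in\mathcal A\}=\hat b_t+\hat x_t\mathbf 1\{t\in\mathcal A\},$$

$$\theta_{t+1}=\operatorname{Proj}_{\Theta\cap B(\theta_1,D)}\big(\theta_t-Dw_t/\sqrt k\big).$$

Return $\bar\theta=N^{-1}\sum_{t\le N}\theta_t$.

**The filter applies.** The iterate $\theta_t$ is a function of $\xi_{<t}$ and the earlier rejections. Let $\mu_t=\mathbb E_tz_t$. By the choice of $v$,

$$\mathbb E_t\|z_t\|^2\le\frac kN,\qquad\operatorname{Cov}_tz_t\preceq\frac IN,\qquad\|\mu_t\|^2\le\frac1{\min\{N,k^2\}}.$$

Markov's inequality gives $\mathbb P_t(x_t\ne0)\le\min\{1,k^2/N\}$. Therefore

$$\mathbb E_tx_tx_t^\top\preceq2\operatorname{Cov}_tz_t+2\|\mu_t\|^2\,\mathbb P_t(x_t\ne0)\,I\preceq4I/N.$$

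Since $\varepsilon\le k/N$, condition (5) holds.

The memory bound is immediate from the size of $m$. In expectation, at most $k^2+k$ rounds have $\hat x_t\ne0$. Only these rounds use the filter, which gives the running time.

Write $a_t=(\theta_t-\theta^*)/D=e_t+a_1$. Then $\|a_1\|\le1$ and $\|a_t\|\le2$. We assume the conclusion of Proposition 7, together with three further events below, each failing with probability at most $e^{-k}$. The total failure probability is at most $5e^{-k}\le\delta$.

**Small parts.** Apply (2) to the variable that equals $1$ in contaminated rounds and $\|b_t\|^2$ otherwise. Its conditional mean is at most $2k/N$. On the first event, at most $5k$ rounds are contaminated, and $\sum_t\|\hat b_t\|^2\le5k$.

The martingale differences $\Delta_t=\langle\mathbb E_tb_t-b_t,a_t\rangle$ satisfy $|\Delta_t|\le4/\sqrt k$ and

$$\mathbb E_t\Delta_t^2\le2\operatorname{Var}_t\langle z_t,a_t\rangle+2\mathbb E_t\langle x_t,a_t\rangle^2\le40/N.$$

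Use $e^x\le1+x+x^2$ for $|x|\le1$, with $x=\sqrt k\Delta_t/4$. This gives the second event, $\sum_t\Delta_t\le14\sqrt k$. Each contaminated round changes $\langle b_t,a_t\rangle$ by at most $4/\sqrt k$. Hence

$$\sum_t\langle\mathbb E_tb_t,a_t\rangle\le\sum_t\langle\hat b_t,a_t\rangle+34\sqrt k.\tag{11}$$

**Large parts.** Let $\zeta_t=\sqrt k\langle x_t,a_t\rangle$ and $\hat\zeta_t=\sqrt k\langle\hat x_t,a_t\rangle$. Then $\sum_t\mathbb E_t\zeta_t^2\le16k$. By (4) and Markov's inequality, we obtain the third event:

$$\sum_t\mathbb E_t\zeta_t\le9k+\sum_tf(\zeta_t).$$

Use the first bound in (3) on accepted rounds with $\hat x_t=x_t$. On the remaining $O(k)$ rounds, use $f\le\log2$. Since $\hat\zeta_t+\hat\zeta_t^2/2\ge-1/2$ in every round, we obtain

$$\sum_tf(\zeta_t)\le\sum_{t\in\mathcal A}\big(\hat\zeta_t+\hat\zeta_t^2/2\big)+Ck.$$

The unknown direction $a_t$ is the sum of the known direction $e_t$ and the fixed vector $a_1$. So Proposition 7 gives

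$$\sum_{t\in\mathcal A}\hat\zeta_t^2\le2k\sum_{t\in\mathcal A}\langle\hat x_t,e_t\rangle^2+2k\,a_1^\top Ha_1\le Ck.$$

Dividing by $\sqrt k$, we get

$$\sum_t\langle\mathbb E_tx_t,a_t\rangle\le\sum_{t\in\mathcal A}\langle\hat x_t,a_t\rangle+C\sqrt k.\tag{12}$$

**Conclusion.** Projection is nonexpansive, so

$$\|a_{t+1}\|^2\le\|a_t\|^2-2\langle w_t,a_t\rangle/\sqrt k+\|w_t\|^2/k.$$

Also $\sum_t\|w_t\|^2\le5k+\operatorname{tr}H\le Ck$. Telescoping gives $\sum_t\langle w_t,a_t\rangle\le C\sqrt k$. Adding (11) and (12) yields $\sum_t\langle\mu_t,a_t\rangle\le C\sqrt k$. By convexity,

$$\Phi(\bar\theta)-\Phi(\theta^*)\le\frac{D\sqrt{Nv}}N\sum_t\langle\mu_t,a_t\rangle\le CD\sqrt{kv/N}.\qquad∎$$

## 6. Proof of Theorem 4

We restart Theorem 3 on shrinking balls, as in [24]. By convexity, local curvature implies that, for every $\theta\in\Theta$ with $\rho=\|\theta-\theta^*\|$,

$$\Phi(\theta)-\Phi(\theta^*)\ge\tfrac\alpha2\rho\min\{\rho,r\}.\tag{13}$$

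Let $D_j=2^{-j}D$. Epoch $j\ge0$ runs Theorem 3 with radius $D_j$ and fresh data. Epoch $0$ starts at the given point, and each later epoch starts at the previous output. Let $\hat\theta_n$ be the latest output available at time $n$.

Call epoch $j$ *successful* if its output has excess risk at most $\frac\alpha8D_j\min\{D_j,r\}$. By (13), such an output is within $D_{j+1}$ of $\theta^*$. The next epoch then works inside $B(\theta^*,2D_{j+1})$.

**Epochs $j<J$.** Here $D_j>r/2$. Use the crude bounds, $n_0/(2J)$ samples and $k=\log(10J/\delta)$. If the constant in $n_0$ is large enough, each such epoch fails with probability at most $\delta/(2J)$, given success of the earlier ones.

**Epochs $j=J+i$, $i\ge0$.** Here $2D_j\le r$, so the local bounds apply. Use $k_i=\log(20(i+1)^2/\delta)$ and $\lceil N_i\rceil$ samples, where the real number $N_i$ solves

$$C_0\,\mathcal E(N_i,k_i)=\alpha D_{J+i}/8.$$

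The conditional failure probability is at most $\delta/(4(i+1)^2)$. Thus all epochs succeed with probability at least $1-\delta$.

**From epochs to sample sizes.** The function $\mathcal E$ decreases in $N$ and increases in $k$. For $a\ge1$,

$$a^{-1}\mathcal E(N,k)\le\mathcal E(aN,k)\le a^{-1/2}\mathcal E(N,k),\qquad\mathcal E(N,ak)\le a^{3/2}\mathcal E(N,k).\tag{14}$$

Hence $2N_i\le N_{i+1}\le CN_i$. The condition $r\le\sigma/\alpha$ gives $N_0\ge1$. Since $D_J>r/4$, we also have $N_0\le Cn_0$.

Fix $n\ge n_0$. Exactly $J+i$ epochs are complete at time $n$, for some $i\ge0$. Then

$$n\le n_0/2+\sum_{s\le i}\lceil N_s\rceil\le n/2+4N_i,$$

so $N_i\ge n/8$. If $i\ge1$, then $n\ge N_{i-1}\ge2^{i-1}$. In all cases $k_i\le C\ell_n$. By (14),

$$\|\hat\theta_n-\theta^*\|\le D_{J+i}=\frac{8C_0}\alpha\mathcal E(N_i,k_i)\le\frac C\alpha\mathcal E(n,\ell_n).$$

The excess risk is at most $\frac\alpha8D_{J+i-1}^2=\frac\alpha2D_{J+i}^2$, which gives the second bound. Finally $N_i\le Cn$, so the memory bound follows from Theorem 3. ∎

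## 7. What remains open

The algorithms use known moment and curvature bounds, and the constants are not optimized. Theorems 3 and 4 count real numbers, whereas Theorems 1 and 2 count bits. Theorem 1 leaves a polylogarithmic gap. Theorem 2 proves a polynomial loss below the memory threshold, but does not determine the best exponent.
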